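# Phase-only compressed sensing with structured and non-Gaussian matrices at the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing exact-recovery theorems in phase-only compressed sensing assume independent complex Gaussian entries. We remove this assumption. We prove that O(s log(en/s)) randomly sampled phases of a single Gaussian convolution determine every s-sparse unit vector in ℂⁿ, for all s ≲ n/log⁴n. Recovery is by a convex program. It is instance optimal, stable under noise, and exact under a constant fraction of adversarial corruptions. We also treat arbitrary sampling sets and masked Fourier measurements, and we determine which i.i.d. sub-Gaussian matrices permit uniform exact recovery. The main tool is a nonlinear analogue of the Krahmer–Mendelson–Rauhut chaos bound.

## 1. Previous and new results

### Notation

The signal space $\mathbb X$ is $\mathbb K^n$ or $\mathbb K^{n_1\times n_2}$ (with $n=n_1n_2$), where $\mathbb K\in\{\mathbb R,\mathbb C\}$ and $n\ge2$. For matrices, "$s$-sparse" means rank at most $s$, $\|\cdot\|_1$ is the nuclear norm, and $\|\cdot\|_2$ is the Frobenius norm.

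Let $\Sigma_s$ be the set of $s$-sparse elements of the Euclidean unit ball. Let $\sigma_s(x)$ be the $\|\cdot\|_1$-distance from $x$ to the $s$-sparse elements. Put $m_s=s\log(en/s)$ for vectors and $m_s=s(n_1+n_2)$ for matrices. "Orthonormal" always refers to the real inner product $\Re\langle x,v\rangle$, where $\langle x,v\rangle=\sum_j\bar x_jv_j$.

A complex matrix $\Phi$ with rows $\phi_k$ produces the phases $z_k=\operatorname{sign}(\phi_kx)$, where $\operatorname{sign}a=a/|a|$ and $\operatorname{sign}0=1$. We write $CN(0,1)$ for the circular complex Gaussian law with $\mathbb E|\xi|^2=1$. The constants $c,C$ may change from line to line.

### The best previous results

- Jacques and Feuillen [JF] proved exact recovery of a fixed real signal. They established the restricted isometry property (RIP) for a linearization due to Boufounos [B].
- Chen and Ng [CN] proved uniform recovery of complex sparse vectors when $m\gtrsim s\log(n^2\log(mn)/s)$, and of low-rank matrices when $m\gtrsim m_s\log m_s$. Their restricted isometry constant for complex signals is $1/3+\delta$.
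- Chen, Ng and Scarlett [CNS] obtained uniform instance optimality and robustness when $m\gtrsim s\log(en/s)$. Their uniform error bound has an additive term for corrupted phases. They obtain exact recovery under corruption with a separate, extended program.
- Chen, Lai and Maleki [CLM] located the phase transition for a fixed signal.

All these results assume i.i.d. complex Gaussian entries. Jacques and Feuillen [JF, §7] call the extension to structured matrices "a critical open question", and say that partial Gaussian circulant matrices would be "a first breakthrough". Chen and Ng ask whether exact recovery is possible with i.i.d. sub-Gaussian entries. To my knowledge both questions have remained open.

For *linear* measurements, partial circulant matrices have the RIP when $m\gtrsim s\log^2s\log^2n$ [KMR]. With random sampling, Mendelson, Rauhut and Ward [MRW] reach $m\asymp s\log(en/s)$ for $s\lesssim\sqrt{n/\log n}$. For larger $s\lesssim n/\log^4n$ they need extra logarithmic factors, and they leave open whether these can be removed. The $\ell_1/\ell_2$-RIP for these matrices in [DJR] also requires small sparsity.

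### The decoder

Given observations $y_k$ with $|y_k|=1$, define
$$L(w)=\frac1m\sum_k|\Im(\bar y_k\phi_kw)|,\qquad \ell(w)=\frac1m\sum_k\Re(\bar y_k\phi_kw).$$
Solve the convex program
$$\hat w\in\arg\min\big\{\|w\|_1/\sqrt s+\lambda L(w):\ w\in\mathbb X,\ \ell(w)=1\big\}\tag{1}$$
and output $\hat x=\hat w/\|\hat w\|_2$. If (1) is infeasible, output any unit vector.

We say that $\Phi$ has property $\mathrm{Rec}(s,\lambda)$ if, for **every** unit $x\in\mathbb X$, **every** unimodular $y$, and **every** set $J$ of at most $m/\lambda^2$ rows, every output satisfies
$$\|\hat x-x\|_2\le4\lambda\Big(\frac{\sigma_s(x)}{\sqrt s}+\frac1m\sum_{k\notin J}|\phi_kx|\,|y_k-\operatorname{sign}(\phi_kx)|\Big).\tag{2}$$

In particular, all sparse unit signals are recovered exactly even if $m/\lambda^2$ phases are arbitrary. If $y_k=e^{i\theta_k}\operatorname{sign}(\phi_kx+e_k)$, the $k$-th summand in (2) is at most $2|e_k|+|\theta_k||\phi_kx|$. The decoder needs neither $J$ nor the noise level.

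### New results

**Theorem 1 (random convolutions).** There are absolute constants $c,C,\lambda$ with the following property. Let $G$ be a group of order $n$, for example $\mathbb Z_n$, and let $(g_a)_{a\in G}$ be i.i.d. $CN(0,1)$. Include each $a\in G$ in $\Omega$ independently with probability $m/n$. For $x\in\mathbb K^G$ set
$$\Phi x=\Big(\sum_{b\in G}g_{ab^{-1}}x_b\Big)_{a\in\Omega}.$$
If $s\le cn/\log^4(2n)$ and $Cs\log(en/s)\le m\le n$, then with probability at least $1-Ce^{-cm/s}$ we have $|\Omega|\le2m$ and $\Phi$ has $\mathrm{Rec}(s,\lambda)$.

Here the $m$ in (1) and (2) is the expected number of rows. The order $s\log(en/s)$ is optimal among all matrices and decoders (§7).

Call $\Phi\in\mathbb C^{m\times n}$ a *Gaussian design* if the real and imaginary parts of its entries are jointly Gaussian and each row has i.i.d. $CN(0,1)$ entries. Different rows may be dependent. Let $\|v\|_\Phi^2$ be the operator norm of the covariance matrix of $\Phi v\in\mathbb R^{2m}$. Using Talagrand's functional $\gamma_2$, put
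$$\Gamma=\gamma_2(\Sigma_s,\|\cdot\|_\Phi),\qquad\Delta=\sup_{v\in\Sigma_s}\|v\|_\Phi .$$

**Theorem 2 (dependent Gaussian rows).** Let $\Phi$ be a Gaussian design with $m\ge C\Gamma^2$. Each of the following holds with probability at least $1-Ce^{-cm/\Delta^2}$.

(a) $\Phi$ has $\mathrm{Rec}(s,\lambda)$. Here $c,C,\lambda$ are absolute.

(b) Fix $\delta\in(0,1)$ and let $c,C$ depend on $\delta$. With $\odot$ denoting the entrywise product, define
$$T_zw=\Big(\frac{2}{m\sqrt\pi}\Re\langle z,\Phi w\rangle,\ \sqrt{\tfrac2m}\,\Pi\,\Im(\bar z\odot\Phi w)\Big),\qquad \Pi=I-\Big(1-\sqrt{1-\tfrac2\pi}\Big)\frac{\mathbf 1\mathbf 1^\top}m .$$
Then $\big|\|T_{\operatorname{sign}(\Phi x)}w\|_2^2-1\big|\le\delta$ for all unit $x,w\in\Sigma_s$.

Since $\Pi$ is invertible, $T_z$ defines the same linear system as in [CN], up to scaling. So (b) extends their RIP theorem to dependent rows, and the reweighting $\Pi$ replaces $1/3+\delta$ by $\delta$.

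**Corollary 3.** The conclusions of Theorem 2 hold in the following cases. In (ii) and (iii) the signals are vectors.

(i) The entries are i.i.d. $CN(0,1)$ and $m\ge Cm_s$. The failure probability is at most $Ce^{-cm}$.

(ii) $\Phi$ is a Gaussian design, each column also has i.i.d. entries, and $Cs\log^2(2s)\log^2(2n)\le m\le n$. The failure probability is at most $Ce^{-cm/s}$. This covers **any fixed** $m$ rows of a Gaussian circulant, Toeplitz or Hankel matrix.

(iii) $\Phi x=(F(g_l\odot x))_{l\le P}$, where the masks $g_l$ are independent standard complex Gaussian vectors and $P\ge C\log^2(2s)\log(2n)$. Here $F\in\mathbb C^{M\times n}$ has unimodular entries and satisfies $\|Fw\|_2^2\le2M\|w\|_2^2$ for $2s$-sparse $w$, as a partial Fourier matrix with the RIP does. The failure probability is at most $Ce^{-cP}$.

**Theorem 4 (sub-Gaussian entries).** Let $\Phi\in\mathbb C^{m\times n}$ have i.i.d. entries distributed as $\xi$, where $\mathbb E\xi=0$, $\mathbb E|\xi|^2=1$ and $\|\xi\|_{\psi_2}\le K$. Put
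$$\rho=\begin{cases}1-|\mathbb E\xi^2|^2,&\mathbb K=\mathbb R,\\ \min\{1-|\mathbb E\xi^2|^2,\ \mathbb E|\xi|^4-1\},&\mathbb K=\mathbb C.\end{cases}$$

(a) If $\rho>0$ and $m\ge Cm_s$, then $\Phi$ has $\mathrm{Rec}(s,\lambda)$ with probability at least $1-Ce^{-cm}$. The constants $c,C,\lambda$ depend only on $K$ and $\rho$.

(b) If $\rho=0$, then for every $m$, almost surely, a continuum of 2-sparse unit signals share the same phases.

Thus for complex signals the only bad laws are those supported on a line through $0$ or on a circle centred at $0$. The same moment conditions appear in phase retrieval [KS].

## 2. Standard tools

Recall that $\gamma_2(T)=\inf\sup_{t\in T}\sum_{j\ge0}2^{j/2}\operatorname{diam}\mathcal P_j(t)$. The infimum is over nested partitions with $|\mathcal P_0|=1$ and $|\mathcal P_j|\le2^{2^j}$. In a normed space we use three facts [Ta, Ch. 2]:

- $\gamma_2(T)\le C\sup_t\sum_j2^{j/2}\operatorname{dist}(t,T_j)$ whenever $|T_0|=1$ and $|T_j|\le2^{2^j}$;
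- $\gamma_2(T+T')\le C(\gamma_2(T)+\gamma_2(T'))$;
- Dudley's bound $\gamma_2(T)\le C\int_0^\infty\sqrt{\log\mathcal N(T,r)}\,dr$, where $\mathcal N$ is the covering number.

An unsubscripted $\|\cdot\|$ is the operator norm.

**(T1) Chaos bound** [KMR, Thm. 3.1]. Let $g$ be a standard Gaussian vector, $\mathcal A$ a set of matrices, and $u\ge1$. Put $\Lambda=\gamma_2(\mathcal A,\|\cdot\|)+\sqrt u\sup_{\mathcal A}\|A\|$. With probability at least $1-2e^{-u}$,
$$\sup_{A\in\mathcal A}\big|\|Ag\|_2^2-\|A\|_F^2\big|\le C\Lambda\big(\Lambda+\sup_{\mathcal A}\|A\|_F\big).$$

**(T2) Gaussian comparison** [LT, Thm. 3.15]. If centred Gaussian processes satisfy $\mathbb E|U_t-U_{t'}|^2\le\mathbb E|U'_t-U'_{t'}|^2$ for all $t,t'$, then $\mathbb E\sup|U_t-U_{t'}|^p\le\mathbb E\sup|U'_t-U'_{t'}|^p$ for all $p\ge1$.

**(T3) Matrix Khintchine inequality** [Tr, Thm. 4.1.1]. For $d_1\times d_2$ matrices $V_l$ and independent random signs $\epsilon_l$,
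$$\mathbb E\Big\|\sum_l\epsilon_lV_l\Big\|\le\Big(2\log(d_1+d_2)\sum_l\|V_l\|^2\Big)^{1/2}.$$

We also use Gaussian concentration for Lipschitz functions, and the bound $\log\mathcal N(\Sigma_s,\|\cdot\|_2,r)\le Cm_s\log(e/r)$ for $r\le1$ (see [CN, Lemmas 2–3]).

## 3. A deterministic criterion

View $a,b\in\mathbb C$ as the columns of a real $2\times2$ matrix, and put
$$\psi(a,b)=\min\{1,\sigma_{\min}[a\ b]\}.$$
This function is 1-Lipschitz on $\mathbb C^2$. Applying the matrix to $(1,0)$ and its transpose to $iy$ gives
$$\psi(a,b)\le|a|,\qquad\psi(a,b)\le|\Im(\bar ya)|+|\Im(\bar yb)|\quad\text{whenever }|y|=1.\tag{3}$$
The second bound holds for every $y$, so the discontinuity of the sign function plays no role. Write $\Psi(x,v)=\frac1m\sum_k\psi(\phi_kx,\phi_kv)$.

**Proposition 5.** Let $0<\alpha\le1$, $\beta=10^{-4}\alpha^2$ and $t=\lceil s/\beta^2\rceil$. Suppose that:

- (H1) $\frac1m\sum_k|\phi_kv|\le2$ for all $v\in\Sigma_{2t}$;
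- (H2) $\frac1m\sum_k(|\phi_kv|-1/\beta)_+\le\beta$ for all $v\in\Sigma_{2t}$;
- (H3) $\Psi(x,v)\ge\alpha$ for all orthonormal $x,v\in\Sigma_{2t}$.

Then $\Phi$ has $\mathrm{Rec}(s,1/\beta)$. The number of rows need not equal $m$.

*Proof.* Split any $w$ into $t$-sparse blocks $w_0,w_1,\dots$ in decreasing order of moduli or singular values. As usual,
$$\sum_{i\ge1}\|w_i\|_2\le\|w\|_1/\sqrt t\le\beta\|w\|_1/\sqrt s.\tag{4}$$
Put $N(w)=\|w\|_2+\beta\|w\|_1/\sqrt s$. For $|J|\le\beta^2m$, applying (H1) and (H2) to each block gives
$$\frac1m\sum_k|\phi_kw|\le2N(w),\qquad\frac1m\sum_{k\in J}|\phi_kw|\le2\beta N(w).\tag{5}$$

*Step 1. If $x,v$ are orthonormal and $\|x\|_1,\|v\|_1\le625\sqrt s/\alpha$, then $\Psi(x,v)\ge\alpha/4$.*

For both vectors the sum in (4) is at most $\alpha/16$. Hence the map $(p,q)\mapsto px_0+qv_0$ on $\mathbb R^2$ has least singular value at least $1/2$. Its range has an orthonormal basis $e,e'\in\Sigma_{2t}$. Least singular values are supermultiplicative, so $\Psi(x_0,v_0)\ge\frac12\Psi(e,e')\ge\alpha/2$. By (H1) and the Lipschitz property, $\Psi(x,v)\ge\alpha/2-4\alpha/16=\alpha/4$.

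*Step 2. Estimates for the signal.*

Fix $x,y,J$. Write the bracket in (2) as $\varepsilon=\sigma_s(x)/\sqrt s+\nu$. If $\varepsilon>\beta$, then (2) is trivial, so assume $\varepsilon\le\beta$. Then $\|x\|_1\le2\sqrt s$ and $N(x)\le2$.

Apply Step 1 to a unit $v$ orthogonal to $x$ with at most two nonzero entries. By (3), $\frac1m\sum_k|\phi_kx|\ge\alpha/4$. Also $\big|\bar y_k\phi_kx-|\phi_kx|\big|=|\phi_kx||y_k-z_k|$. Together with (5), this gives
$$L(x)\le\nu+4\beta\le5\beta,\qquad\ell(x)\ge\alpha/4-\nu-8\beta\ge\alpha/8.\tag{6}$$
In particular, (1) is feasible.

*Step 3. If $\ell(h)=0$ and $\|h\|_1\le14\sqrt s\|h\|_2$, then $L(h)\ge7\beta\|h\|_2$.*

Normalize $\|h\|_2=1$. Write $h=ax+w$ with $a\in[-1,1]$ and $w$ orthogonal to $x$. Then $\|w\|_1\le16\sqrt s$. By (5) and (6),
$$|a|\alpha/8\le|\ell(w)|\le2\|w\|_2+32\beta.$$
Hence $1\le|a|+\|w\|_2\le17\|w\|_2/\alpha+1/2$, so $\|w\|_2\ge\alpha/34$.

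The vector $v=w/\|w\|_2$ therefore has $\|v\|_1\le544\sqrt s/\alpha$. Step 1 and (3) give $L(x)+L(v)\ge\alpha/4$, so $L(v)\ge\alpha/8$. Thus
$$L(h)\ge\|w\|_2L(v)-L(x)\ge\alpha^2/272-5\beta\ge7\beta .$$

*Step 4. Conclusion.*

Let $h=\ell(x)\hat w-x$, so that $\ell(h)=0$. By homogeneity, the objective in (1) is no larger at $x+h$ than at $x$.

Let $x_i^*,h_i^*$ be the decreasing moduli or singular values. Mirsky's inequality $\|x+h\|_1\ge\sum_i|x_i^*-h_i^*|$ gives
$$\|x+h\|_1-\|x\|_1\ge\|h\|_1-2\sqrt s\|h\|_2-2\sigma_s(x).$$
The triangle inequality on $J$ and on its complement, together with (5), gives
$$L(x+h)-L(x)\ge L(h)-4\beta N(h)-2\nu.$$
Combining these with $\lambda=1/\beta$, we obtain
$$\frac{\|h\|_1}{2\sqrt s}-6\|h\|_2+\frac{L(h)}\beta\le\frac{2\varepsilon}\beta .$$
The left side is at least $\|h\|_2$. This is immediate if $\|h\|_1>14\sqrt s\|h\|_2$, and otherwise follows from Step 3. Hence $\|\hat x-x\|_2\le2\|h\|_2\le4\varepsilon/\beta$. ∎

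For exact phases, the same proof covers the parameter-free program $\min\{\|w\|_1:L(w)=0,\ \ell(w)=1\}$, because its solution also satisfies the comparison of objectives in Step 4.

## 4. A nonlinear chaos bound

For a circulant matrix, concentration at a fixed sparse vector only guarantees failure probability $e^{-cm/s}$. A union bound over a net then requires $m\gtrsim s^2$. The next theorem avoids this loss.

**Theorem 6.** Let $g\sim N(0,I_N)$. Let $\mathcal A$ be a bounded set of real $md\times N$ matrices $A$ with row blocks $A_1,\dots,A_m\in\mathbb R^{d\times N}$. Assume that for each $A$, the matrix $S_A=A_kA_k^\top$ does not depend on $k$ and satisfies $S_A\preceq I_d$. Put $\gamma=\gamma_2(\mathcal A,\|\cdot\|)$ and $\Delta_{\mathcal A}=\sup_{\mathcal A}\|A\|$.

Let $f:\mathbb R^d\to\mathbb R$ be 1-Lipschitz, $\delta\in(0,1)$ and $u\ge1$. If $m\ge C(d,\delta)(\gamma^2+u\Delta_{\mathcal A}^2)$, then with probability at least $1-5e^{-u}$,
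$$\sup_{A\in\mathcal A}\Big|\frac1m\sum_{k=1}^mf(A_kg)-\mathbb Ef(A_1g)\Big|\le\delta.$$

The idea is that the directions in which $A$ is large are already determined by a coarse approximation of $A$. We reveal $g$ along those directions first and integrate out the rest. The part integrated out enters only through its covariance, which we can prescribe in advance. The splitting by scales is in the spirit of [Bo, HR], and the smoothing is a Lindeberg-type replacement.

*Proof.*

*Step 0. Reductions.* We may assume $f(0)=0$. By (T1), with probability at least $1-2e^{-u}$, all $A\in\mathcal A$ satisfy $\|Ag\|_2^2\le2dm$. Clipping $f$ at $\pm R$ changes $f(w)$ by at most $(|w|-R)_+\le|w|^2/(4R)$. With $R=2d/\delta$, the total change is at most $\delta/2$. After dividing by $R$ and changing $\delta$, it suffices to treat $|f|\le1$ with failure probability $3e^{-u}$. By continuity in $A$, we may assume $\mathcal A$ is finite.

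Choose $j_0\ge0$ with $u\le2^{j_0}<2u$. Choose admissible partitions $\mathcal P_j$ such that the diameters $r_j=r_j(A)$ of the cells containing $A$ satisfy $\sum_j2^{j/2}r_j\le2\gamma$. We may assume that $\mathcal P_{j_1}$ consists of singletons for some $j_1>j_0$.

Choose a point in each cell, and let $A^j$ be the point chosen in the cell of $A$ in $\mathcal P_j$. Say that an object has *level $j$* if it depends on $A$ only through that cell. Sums over levels below start at $j_0$ unless stated otherwise.

*Step 1. An orthogonal decomposition.* Fix $\epsilon\in(0,1)$ and put $R^{j_0-1}=I_N$. For $j_0\le j\le j_1$, let $Q^j$ be the orthogonal projection onto the span of the right singular vectors of $A^jR^{j-1}$ whose singular values exceed $(1+1/\epsilon)r_j$. Put
$$R^j=R^{j-1}-Q^j,\qquad B^j=A^jQ^j,\qquad\tilde A=\sum_jB^j,\qquad D=A-\tilde A.$$
The range of $Q^j$ lies in that of $R^{j-1}$. So the $R^j$ are orthogonal projections and the $Q^j$ are mutually orthogonal. Each of $Q^j,R^j,B^j$ has level $j$.

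By construction, $\|A^jR^j\|\le(1+1/\epsilon)r_j$. It follows that $AR^{j_1}=0$, that $\|B^{j_0}\|\le\Delta_{\mathcal A}$, and that for $j>j_0$,
$$\|B^j\|\le\|A^{j-1}R^{j-1}\|+\|A^j-A^{j-1}\|\le3r_{j-1}/\epsilon.\tag{7}$$

For a unit vector $w$ in the range of $Q^j$,
$$|Aw|\ge|A^jw|-r_j\ge r_j/\epsilon\ge|(A-A^j)w|/\epsilon.$$
Since $D=\sum_j(A-A^j)Q^j$, summing squares over orthonormal bases of these ranges gives
$$\|D\|_F\le\epsilon\|A\|_F\le\epsilon\sqrt{dm}.\tag{8}$$

*Step 2. The remainder.* Put $D^i=\sum_{j\le i}(A^i-A^j)Q^j$ for $j_0\le i\le j_1$. Put $D^i=0$ for $i<j_0$ and $D^i=D$ for $i>j_1$. Then $D^i$ has level $i$, $D^{j_0}=0$ and $D^{j_1}=D$. For $j_0\le i<j_1$,
$$D^{i+1}-D^i=(A^{i+1}-A^i)\sum_{j\le i}Q^j,$$
which has norm at most $r_i$. Thus $\|D-D^i\|\le\sum_{l\ge i}r_l$ for every $i\ge0$.

The set $\mathcal D$ of all remainders therefore satisfies
$$\gamma_2(\mathcal D,\|\cdot\|)\le C\sup_A\sum_{i\ge0}2^{i/2}\sum_{l\ge i}r_l\le C\gamma,\qquad\sqrt u\,\|D\|\le2^{j_0/2}\sum_{l\ge j_0}r_l\le2\gamma.$$
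By (T1) and (8), with probability at least $1-2e^{-u}$, for all $A$,
$$\frac1m\sum_k|D_kg|\le\frac{\|Dg\|_2}{\sqrt m}\le C\Big(\epsilon\sqrt d+\frac\gamma{\sqrt m}\Big).\tag{9}$$

*Step 3. A martingale along each chain.* Fix $\eta\in(0,1)$. Take an $\eta$-net of $\{0\preceq S'\preceq I_d\}$ in operator norm and add $4\eta I$ to each element. The resulting set $\mathcal S$ has cardinality depending only on $d,\eta$. For each $A$ it contains an $S$ with
$$S_A+3\eta I\preceq S\preceq S_A+5\eta I.\tag{10}$$

Fix any $S\in\mathcal S$. We stop a block before its accumulated covariance exceeds $S$, by setting
$$\hat B^j_k=B^j_k\cdot\mathbf 1\Big\{\sum_{i\le j}B^i_k(B^i_k)^\top\preceq S\Big\},\qquad S^j_k=S-\sum_{i\le j}\hat B^i_k(\hat B^i_k)^\top.$$
The indicator is nonincreasing in $j$, so $S^j_k\succeq0$. These matrices are deterministic and have level $j$. Moreover $\hat B^j=\hat B^jQ^j$ and $\|\hat B^j\|\le\|B^j\|$.

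For $V\succeq0$, let $f_V(w)=\mathbb Ef(w+V^{1/2}Z)$ with $Z\sim N(0,I_d)$. This function is 1-Lipschitz and bounded by 1. Define
$$M_j=\frac1m\sum_kf_{S^j_k}\Big(\sum_{i\le j}\hat B^i_kg\Big),\qquad M_{j_0-1}=f_S(0).$$
For fixed $S$, the random variable $M_j-M_{j-1}$ has level $j$.

Fix a cell of $\mathcal P_j$. The vector $Q^jg$ is independent of $(Q^ig)_{i<j}$, and $S^j_k+\hat B^j_k(\hat B^j_k)^\top=S^{j-1}_k$. Hence
$$\mathbb E\big[M_j\mid(Q^ig)_{i<j}\big]=M_{j-1}.$$
By Cauchy–Schwarz, $M_j$ is $\|B^j\|/\sqrt m$-Lipschitz as a function of $Q^jg$. Conditional Gaussian concentration gives, for any $\kappa>0$,
$$\mathbb P\big(|M_j-M_{j-1}|>\kappa2^{j/2}\|B^j\|/\sqrt m\big)\le2\exp(-\kappa^22^{j-1}).$$

Take a union bound over $S\in\mathcal S$, over $j\ge j_0$, and over the at most $2^{2^j}$ cells of $\mathcal P_j$. For large enough $\kappa=\kappa(d,\eta)$, the total probability is at most $e^{-2^{j_0}}\le e^{-u}$. Outside this event, (7) gives, for all $A$ and $S$,
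$$|M_{j_1}-f_S(0)|\le C\kappa\,\frac{\sqrt u\,\Delta_{\mathcal A}+\gamma/\epsilon}{\sqrt m}.\tag{11}$$

*Step 4. Removing the smoothing.* Given $A$, choose $S$ as in (10). Then $|f_S(0)-\mathbb Ef(A_1g)|\le\sqrt{5d\eta}$.

Call $k$ *good* if $\|D_k\|\le\eta$. By (8), at most $dm\epsilon^2/\eta^2$ indices are not good. Orthogonality of the $Q^j$ gives $\sum_jB^j_k(B^j_k)^\top=\tilde A_k\tilde A_k^\top$. For good $k$ this matrix is within $2\eta+\eta^2\le3\eta$ of $S_A$, so
$$0\preceq S-\tilde A_k\tilde A_k^\top\preceq8\eta I.$$
Thus a good block is never stopped, and its summand in $M_{j_1}$ differs from $f(A_kg)$ by at most $\sqrt{8d\eta}+|D_kg|$. Every other summand differs from $f(A_kg)$ by at most 2.

By (9) and (11), the supremum in the theorem is at most
$$6\sqrt{d\eta}+\frac{2d\epsilon^2}{\eta^2}+C\epsilon\sqrt d+C\kappa\,\frac{\sqrt u\,\Delta_{\mathcal A}+\gamma/\epsilon}{\sqrt m}.$$
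Choose $\eta$, then $\epsilon$, then $C(d,\delta)$, so that this is at most $\delta$. ∎

## 5. A uniform law for the three ensembles

**Lemma 7.** In the three cases of Corollary 3:

- (i) $\Gamma^2\le Cm_s$ and $\Delta\le1$;
- (ii) $\Gamma^2\le Cs\log^2(2s)\log^2(2n)$ and $\Delta^2\le s$;
- (iii) $\Gamma^2\le CM\log^2(2s)\log(2n)$ and $\Delta^2\le M$.

*Proof.* (i) Here $\|v\|_\Phi=\|v\|_2/\sqrt2$, and Dudley's bound applies.

(ii) We use Maurey's empirical method, as in [KMR]. Write $\Phi v=V_vg$, where $g\sim N(0,I_N)$, $N\le2mn$, and $V_v$ is real-linear in $v$. Then $\|v\|_\Phi=\|V_v\|$. The hypothesis on columns gives $\|ae_j\|_\Phi=|a|/\sqrt2$ for $a\in\mathbb C$. Hence $\|v\|_\Phi\le\|v\|_1$ and $\Delta\le\sqrt s$.

For $v\in\Sigma_s$, the point $v/\sqrt{2s}$ lies in the convex hull of the $4n$ vectors $\pm e_j,\pm ie_j$. Draw $w_1,\dots,w_p$ independently from these vectors with mean $v/\sqrt{2s}$. Symmetrization and (T3) give
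$$\mathbb E\Big\|v-\frac{\sqrt{2s}}p\sum_{l\le p}w_l\Big\|_\Phi\le C\sqrt{\frac{s\log(2n)}p}.$$
There are at most $(4n)^p$ such averages. Therefore $\log\mathcal N(\Sigma_s,\|\cdot\|_\Phi,r)\le Csr^{-2}\log^2(2n)$ for $r\le\sqrt s$. A volume argument on each support gives the alternative bound $s\log n+2s\log(1+2\sqrt s/r)$. In Dudley's integral, use the first bound on $[1,\sqrt s]$ and the second on $(0,1)$.

(iii) The matrix is a Gaussian design with $m=PM$. For $2s$-sparse $v$,
$$\|v\|_\Phi=\|F\operatorname{diag}(v)\|/\sqrt2\le\sqrt M\|v\|_\infty.$$
An element of $\Sigma_s$ has at most $\min(s,r^{-2})$ entries of modulus greater than $r$. Hence $\log\mathcal N(\Sigma_s,\|\cdot\|_\infty,r)\le C\min(s,r^{-2})\log(2n/r)$ for $r\le1$. Dudley's bound finishes the proof. ∎

**Lemma 8.** Let $\phi_k$ be independent random rows, $T\ni0$ a bounded set, and $f:\mathbb C^2\to\mathbb R$ a 1-Lipschitz function with $f(0)=0$. Let $\zeta_k$ be i.i.d. $CN(0,1)$, independent of the rows, and put $Y=\sum_k\zeta_k\phi_k$. For $p\ge1$,
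$$\Big\|\sup_{x,v\in T}\Big|\sum_k\big(f(\phi_kx,\phi_kv)-\mathbb Ef(\phi_kx,\phi_kv)\big)\Big|\Big\|_{L^p}\le C\Big\|\sup_{v\in T}|Yv|\Big\|_{L^p}.$$

*Proof.* By symmetrization and Jensen's inequality, the left side is at most $C\|\sup|U_{x,v}|\|_{L^p}$. Here $U_{x,v}=\sum_kh_kf(\phi_kx,\phi_kv)$ with independent $h_k\sim N(0,1)$, and $U_{0,0}=0$. Given the rows, the increments of $U$ are dominated in $L^2$ by those of
$$U'_{x,v}=\sqrt2\,\Re\sum_k(\zeta_k\phi_kx+\zeta_k'\phi_kv),$$
where $\zeta'$ is an independent copy of $\zeta$. Apply (T2). ∎

**Proposition 9.** Fix $\delta\in(0,1)$, an integer $q\ge1$, and a 1-Lipschitz $f:\mathbb C^2\to\mathbb R$ with $f(0)=0$. Assume the hypotheses of Theorem 1, 2 or 4(a), with constants also depending on $\delta$ and $q$. Then, with the probability stated in that theorem,
$$\sup_{x,v\in\Sigma_{qs}}\Big|\frac1m\sum_kf(\phi_kx,\phi_kv)-\mathbb Ef(\phi x,\phi v)\Big|\le\delta.\tag{12}$$
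Here $\phi$ has i.i.d. entries, distributed as $\xi$ for Theorem 4 and as $CN(0,1)$ otherwise.

*Proof.* Throughout we use that $\Sigma_{qs}$ is contained in a sum of $q$ copies of $\Sigma_s$.

*Gaussian designs.* Write $(\phi_kx,\phi_kv)=A_k(x,v)g\in\mathbb R^4$ with $g$ a real standard Gaussian vector. The covariance of this vector does not depend on $k$ and is at most $I_4$. The family $\{A(x,v):x,v\in\Sigma_{qs}\}$ lies in a sum of $2q$ linearly isometric copies of $(\Sigma_s,\|\cdot\|_\Phi)$. Hence $\gamma\le C_q\Gamma$ and $\Delta_{\mathcal A}\le2q\Delta$. Apply Theorem 6 with $u=cm/\Delta^2$. Since $\Gamma\ge\Delta$, we have $u\ge1$ when $C$ is large.

*Sub-Gaussian entries.* Given $\zeta$, we have $\|Yv\|_{\psi_2}\le CK\|\zeta\|_2\|v\|_2$. Dudley's inequality for sub-Gaussian processes gives, for $1\le p\le m$,
$$\Big\|\sup_{v\in\Sigma_{qs}}|Yv|\Big\|_{L^p}\le CqK\sqrt m\,(\sqrt{m_s}+\sqrt p).$$
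Take $p=cm$ with $c$ small. Lemma 8 and Markov's inequality give (12) with failure probability at most $e^{-p}$.

*Subsampled convolutions.* As in [MRW], we first treat the full convolution and then subsample. Each row and each column of the full matrix is a permutation of $g$. By Lemma 7(ii) and the first case, with probability at least $1-Ce^{-cn/s}$,
$$\sup_{x,v\in\Sigma_{qs}}\Big|\frac1n\sum_{a\in G}f(\phi_ax,\phi_av)-\mathbb Ef(\phi x,\phi v)\Big|\le\delta/2.$$

Let $\theta_a=\mathbf 1\{a\in\Omega\}$, and let $Z$ be the supremum over $x,v\in\Sigma_{qs}$ of
$$\Big|\frac1m\sum_a\theta_af(\phi_ax,\phi_av)-\frac1n\sum_af(\phi_ax,\phi_av)\Big|.$$
Given $g$, the rows $\theta_a\phi_a$ are independent. Apply Lemma 8 conditionally and integrate $p$-th powers over $g$. This gives
$$\|Z\|_{L^p}\le\frac{Cq}m\Big\|\sup_{v\in\Sigma_s}|Yv|\Big\|_{L^p},\qquad Y_b=\sum_a\zeta_a\theta_ag_{ab^{-1}}.$$

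Given $(\zeta,\theta)$, each $Y_b$ is a centred complex Gaussian variable with variance $\tau^2=\sum_a\theta_a|\zeta_a|^2$. Since $\mathbb Ee^{\tau^2/2}=(1+m/n)^n\le e^m$, we have $\|\tau\|_{L^p}\le C\sqrt m$ for $p\le m$.

For $p\ge2$, Hölder's inequality gives $\sup_{\Sigma_s}|Yv|\le s^{1/2-1/p}(\sum_b|Y_b|^p)^{1/p}$. Therefore
$$\|Z\|_{L^p}\le Cq\,(n/s)^{1/p}\sqrt{sp/m}.$$
Take $p=cm/s$. If the constant in the condition on $m$ is large, then $p\ge\max\{2,\log(n/s)\}$, so $\|Z\|_{L^p}\le Cq\sqrt c$. For small $c$, Markov's inequality gives $\mathbb P(Z>\delta/2)\le e^{-p}$. ∎

## 6. Proofs of the main results

**Lemma 10.** Let $\phi$ have i.i.d. entries as in Theorem 4. For orthonormal $x,v\in\mathbb X$, we have $\mathbb E\psi(\phi x,\phi v)\ge c_K\rho^2$, where $c_K>0$ depends only on $K$.

*Proof.* Put $a=\phi x$ and $b=\phi v$. The determinant of $[a\ b]$ is
$$Q=\Im(\bar ab)=\sum_{j,l}H_{jl}\bar\xi_j\xi_l,\qquad H_{jl}=\frac{\bar x_jv_l-\bar v_jx_l}{2i}.$$
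The matrix $H$ is Hermitian. Since $\langle x,v\rangle$ is purely imaginary,
$$\|H\|_F^2=\tfrac12\big(1-\Re(\langle x,v\rangle^2)\big)\ge\tfrac12.$$
For real signals the diagonal of $H$ vanishes.

The variables $H_{jj}(|\xi_j|^2-1)$ and $2\Re(H_{jl}\bar\xi_j\xi_l)$, $j<l$, are centred and pairwise uncorrelated. The latter has variance
$$2|H_{jl}|^2+2\Re(H_{jl}^2)|\mathbb E\xi^2|^2\ge2|H_{jl}|^2(1-|\mathbb E\xi^2|^2).$$
Hence $\mathbb EQ^2\ge\rho\|H\|_F^2\ge\rho/2$.

Let $W=1+|a|^2+|b|^2$. Both singular values of $[a\ b]$ are at most $\sqrt W$, so $|Q|\le\psi(a,b)W$. By Cauchy–Schwarz and $\psi\le1$,
$$\rho/2\le\mathbb E\psi^2W^2\le(\mathbb E\psi)^{1/2}(\mathbb EW^4)^{1/2}.$$
Finally, $\mathbb EW^4$ is bounded in terms of $K$. ∎

**Proof of Theorems 1, 2(a) and 4(a).** For $CN(0,1)$ entries, $\rho=1$. Choose $\alpha\le1$ with $2\alpha\le c_K\rho^2$, and define $\beta,t$ as in Proposition 5. Choose $q=q(\beta)$ with $qs\ge2t$. Apply Proposition 9 with $\delta=\beta/2$ to the three functions
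$$|a|,\qquad(|a|-1/\beta)_+,\qquad\psi(a,b).$$
The first two have expectations at most $1$ and $\beta/4$. The third has expectation at least $2\alpha$ on orthonormal pairs. So (H1)–(H3) hold, and Proposition 5 applies. In Theorem 1, Chernoff's bound also gives $\mathbb P(|\Omega|>2m)\le e^{-m/3}$. ∎

**Proof of Theorem 2(b).** For $(a,b)\in\mathbb C^2$, define
$$F_1=\Re(\overline{\operatorname{sign}a}\,b),\qquad F_2=\Im(\overline{\operatorname{sign}a}\,b),\qquad F_3=F_2^2.$$
For unit $x,w\in\Sigma_s$, let $\mu(F)=\frac1m\sum_kF(\phi_kx,\phi_kw)$ and write $\mathbb EF=\mathbb EF(\phi x,\phi w)$. With $z=\operatorname{sign}(\Phi x)$,
$$\|T_zw\|_2^2=\frac4\pi\mu(F_1)^2+2\mu(F_3)-\frac4\pi\mu(F_2)^2.\tag{13}$$

Write $w=(p_1+ip_2)x+w'$ with $\langle x,w'\rangle=0$. Then $\phi w'$ is independent of $\phi x$, so
$$\mathbb EF_1=\tfrac{\sqrt\pi}2p_1,\qquad\mathbb EF_2=\tfrac{\sqrt\pi}2p_2,\qquad\mathbb EF_3=p_2^2+\tfrac12\|w'\|_2^2.$$
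Substituting these values into the right side of (13) gives $p_1^2+p_2^2+\|w'\|_2^2=1$. It therefore suffices to show $|\mu(F_i)-\mathbb EF_i|\le3\delta'$ uniformly, for any fixed $\delta'>0$.

The functions $G_\pm=1+|b|^2\pm F_i$ take values in $[0,2+2|b|^2]$. Let $\chi:\mathbb C^2\to[0,1]$ be Lipschitz, compactly supported in $\{a\ne0\}$, and equal to 1 on $\{1/r\le|a|\le r,\ |b|\le r\}$. Both $\phi x$ and $\phi w$ are $CN(0,1)$. So for large $r=r(\delta')$, Cauchy–Schwarz gives $\mathbb E(1-\chi)G_\pm\le\delta'$ for all $x,w$.

The functions $\chi G_\pm$ are Lipschitz and vanish at $0$. Proposition 9, applied after rescaling them, gives uniformly
$$\mu(G_\pm)\ge\mu(\chi G_\pm)\ge\mathbb EG_\pm-2\delta'.$$
By (T1), also $\mu(|b|^2)\le1+\delta'$ uniformly. Subtracting gives $\pm(\mu(F_i)-\mathbb EF_i)\ge-3\delta'$. ∎

**Proof of Corollary 3.** Combine Theorem 2 and Lemma 7. ∎

**Proof of Theorem 4(b).** If $|\mathbb E\xi^2|=1$, then $\xi$ lies almost surely on a fixed line through $0$. In this case take $x_\theta=e_1\cos\theta+e_2\sin\theta$.

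Otherwise $\mathbb K=\mathbb C$ and $|\xi|=1$ almost surely. Take $x_\theta=(e^{i\theta}e_1+e^{-i\theta}e_2)/\sqrt2$. A row beginning with $e^{ia},e^{ib}$ gives
$$\phi_kx_\theta=\sqrt2\,e^{i(a+b)/2}\cos\big(\theta+(a-b)/2\big).$$

In both cases each $\phi_kx_\theta$ is a fixed complex number times a real sinusoid in $\theta$. So all $m$ phases are constant on some interval of $\theta$. ∎

## 7. Optimality, a linear consequence, and limitations

**Optimality.** Suppose that some matrix with $m$ rows and some decoder achieve $\|\hat x-x\|_2\le C_0\sigma_s(x)/\sqrt s$ for all unit $x\in\mathbb R^n$, from exact phases. A unit vector $h\in\ker\Phi$ and its negative produce the same data. Hence $\|h\|_2\le C_0\|h\|_1/\sqrt s$ on $\ker\Phi\cap\mathbb R^n$, which has codimension at most $2m$.

By the Garnaev–Gluskin theorem [FR, Ch. 10], every subspace of codimension at most $k<n$ contains a nonzero $h$ with $\|h\|_2\ge c\min\{1,\sqrt{\log(en/k)/k}\}\|h\|_1$. It follows that $m\ge c(C_0)\,s\log(en/s)$ once $s$ exceeds a constant depending on $C_0$.

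**Linear measurements.** Apply Proposition 9 to $f(a,b)=|\Re a|$ with $q=25$, and let $\Phi'=\sqrt2\,\Re\Phi$. This is a subsampled convolution with a *real* standard Gaussian generator. Under the conditions of Theorem 1, and with the probability stated there,
$$\tfrac12\|v\|_2\le\tfrac1m\|\Phi'v\|_1\le\|v\|_2\qquad\text{for all real $25s$-sparse }v.$$
For $h\in\ker\Phi'$, the first inequality in (4) with $t=25s$ then gives $\sqrt s\|h_0\|_2\le\frac25\|h\|_1$. This implies the null space property of order $s$.

So ordinary basis pursuit succeeds with $m\asymp s\log(en/s)$ throughout the range $s\lesssim n/\log^4n$. For Gaussian generators this removes the extra logarithms in [MRW], although with a weaker probability bound.

**Limitations.** Theorem 1 requires a Gaussian generator, and the constants and the exponent in $n/\log^4n$ are not optimized. Some modification of Fourier measurements, such as the masks in Corollary 3(iii), is necessary for uniform recovery. Indeed, on $\mathbb Z_n$ all the vectors $e_0+\theta(e_1+e_{-1})$ with $|\theta|<1/2$ have strictly positive Fourier transforms, and hence identical phases.
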